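\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\St}{\mathrm{St}}

\title{Near Equivalence of Automorphic Representations of $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}
This paper asks how much of an automorphic representation of a group of type $E_6$ or $E_7$ is determined by its Hecke eigenvalues at almost all places. Recall that two irreducible automorphic representations $\pi$ and $\pi'$ of a group $H$ over a number field are {\em nearly equivalent} if
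\[ \pi_v\cong\pi'_v \quad\text{for almost all places $v$.} \]
When $H$ is simple and adjoint, the conjectures of Langlands and Arthur lead one to expect the following:
\vskip 5pt
\begin{itemize}
\item {\em Archimedean places}: nearly equivalent representations have the same infinitesimal character.
\vskip 5pt
\item {\em Unramified places}: they have the same local L-factors at every place where both are unramified. If one of them is unramified and tempered at $v$, then so is the other.
\vskip 5pt
\item {\em Steinberg places}: if a cuspidal representation is Steinberg at $v$, then so is every cuspidal representation nearly equivalent to it. Moreover it is not CAP, i.e.\ not nearly equivalent to a constituent of a representation induced from a cuspidal representation of a proper Levi subgroup.
\end{itemize}
\vskip 5pt

For $\GL_n$, such statements follow from the classification theorem of Jacquet--Shalika \cite{JS}. For classical groups one deduces them from Arthur's transfer to $\GL_n$ \cite{Ar2}, and $G_2$ is tied to the classical groups by theta correspondences and triality (see for example \cite{Ta}). Over function fields one can appeal to V.~Lafforgue's Galois parameters \cite{Laf}, as Ciubotaru--Harris \cite{CH} do for related questions. None of these tools is available for general automorphic representations of $E_6$ and $E_7$ over a number field. If $\pi$ and $\pi'$ are both cuspidal and globally generic, one can still compare their local factors through Shahidi's functional equation \cite{Sh2} for the standard L-function, of degree $27$ or $56$. Without genericity that functional equation is not known and, to our knowledge, all three expectations have been open.
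\vskip 5pt

We prove all three, with ``L-factor'' meaning the standard L-factor, for the split adjoint groups of type $E_6$ and $E_7$, and for their inner forms which come from Levi subgroups of $E_8$. These are Theorems \ref{T:main} and \ref{T:CAP}. The results are unconditional, and involve no assumption on genericity or on the residue characteristic. They apply, for instance, to holomorphic modular forms on the exceptional tube domain, which are never globally generic.
\vskip 5pt

What takes the place of the missing functional equation? Up to its center, $H$ is a Levi subgroup of the next group in the series, and the Eisenstein series on that group has a functional equation whatever $\pi$ may be. Comparing these equations for $\pi$ and $\pi'$ shows that $\pi_v$ and $\pi'_v$ have the same Plancherel measure at every place. This device is a familiar one \cite{Sh2,MS,Mo,GI}. The real work is the local converse problem of recognizing $\pi'_v$ from its Plancherel measure, with no information about the supercuspidal representations which might occur in its support. We encode the zeros and poles of the Plancherel measure in a sum of nonnegative tent functions, in which no cancellation can take place, and then bound the number and area of the tents. The area is a sum of squares of reducibility points, a quantity which M{\oe}glin \cite{Mo} bounded for classical groups by comparison with $\GL_n$.
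\vskip 5pt

The reader should not expect a complete strong multiplicity one theorem for packets. Our method does not reach $F_4$, $E_8$, or the remaining forms of $E_6$ and $E_7$. At a general ramified place we obtain only the equality of Plancherel measures. At an unramified place we recover the standard L-factor and the real part of the Satake parameter, but the whole Satake parameter only when it is in general position.
\vskip 10pt

\section{\bf Near Equivalence on $E_6$ and $E_7$}
We first set up the local invariants, and then state and prove the main theorem.

\subsection{\bf The groups}
Let $F$ be a number field with adele ring $\A$. Fix $n\in\{6,7\}$ and set
\[ (d,\epsilon)=(27,0) \text{ if $n=6$}, \qquad (d,\epsilon)=(56,1) \text{ if $n=7$}. \]
We start from an $F$-group of type $E_8$, with simple roots $\alpha_1,\dots,\alpha_8$ in Bourbaki's numbering, which has a parabolic $F$-subgroup of type $\{\alpha_1,\dots,\alpha_n\}$. We use the following notation:
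\vskip 5pt
\begin{itemize}
\item $M\subset G$ are the Levi $F$-subgroups with simple roots $\alpha_1,\dots,\alpha_n$ and $\alpha_1,\dots,\alpha_{n+1}$;
\item $P=MN$ and $\bar P=M\bar N$ are the two parabolic subgroups of $G$ with Levi factor $M$;
\item $H=M/Z(M)$, an adjoint group of type $E_n$, with Weyl group $W$;
\item $\xi$ is the fundamental weight attached to $\alpha_{n+1}$, regarded as a character of $M$;
\item $\deg\gamma=\langle\xi,\gamma^\vee\rangle$ is the coefficient of $\alpha_{n+1}$ in a root $\gamma$.
\end{itemize}
\vskip 5pt
The split adjoint groups arise as such an $H$, and so does the $\mathbb Q$-group acting on the exceptional tube domain. Groups of type $E_8$ over $p$-adic fields are split, so $H$ is split at all finite places. Since $Z(M)$ is a split torus, representations of $H$ are the same as representations of $M$ with trivial central character.

The group $N$ has $d$ roots of degree $1$. Their coroots give the weights of a faithful representation
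\[ r:H^\vee\longrightarrow\GL_d(\C), \]
the standard representation. If $n=7$, then $N$ has one further root $\theta$, of degree $2$. It is the highest root of $E_8$, and $\langle\gamma,\theta^\vee\rangle=\deg\gamma$ for all roots $\gamma$. In particular $\theta^\vee$ is central in $M$.

At a finite place with residue field of order $q$, we write $I(c)$ for the unramified principal series with Satake parameter $c$. An irreducible representation is Iwahori-spherical if and only if it is a subquotient of some $I(c)$, and we then call $c$ its parameter. The Steinberg representation $\St$ has parameter $q^\rho$, where $\rho$ is half the sum of the positive roots of $H$.

\begin{lemma}\label{L:r}
(i) Two elements of a Cartan subalgebra of ${\rm Lie}(H^\vee)$ with the same eigenvalues in $r$ are $W$-conjugate.

\noindent (ii) Let $c$ and $c'$ lie in a maximal torus of $H^\vee$, with $r(c)$ conjugate to $r(c')$. Then the hyperbolic parts of $c$ and $c'$ are $W$-conjugate.

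\noindent (iii) There is a finite set of nontrivial characters of this torus such that, if none of them is trivial on $c$, then $c$ and $c'$ as in (ii) are $W$-conjugate.
\end{lemma}
We say that $c$ is {\em in general position} if it is as in (iii).
\begin{proof}
The power sums of the weights of $r$ generate the ring of $W$-invariant polynomials \cite{Me}. This gives (i), and (ii) follows on taking logarithms of the hyperbolic parts.

For (iii), fix finitely many generators $\sum n_w w=0$ for the linear relations among the weights $w$ of $r$. Our finite set consists of the nonzero characters $\sum n_w\,p(w)$, where $p$ runs over all permutations of the weights. Suppose that $w(c')=p(w)(c)$ for all $w$. Then each $\sum n_w\,p(w)$ is trivial on $c$, and is therefore zero. Thus $p$ extends to an automorphism of the weight lattice. It preserves the $W$-invariant form $\sum w^2$, and hence the root system, so it lies in $\pm W$. Finally, $-1$ belongs to $W$ if $n=7$, and does not preserve the set of weights if $n=6$. So $p\in W$.
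\end{proof}

\subsection{\bf Recollection of Plancherel measures}
Fix Haar measures on the groups $N(F_v)$ and $\bar N(F_v)$ whose products are the Tamagawa measures. Let $\tau$ be an irreducible admissible representation of $H(F_v)$, and let $\chi$ lie in $X_v={\rm Hom}(F_v^\times,\C^\times)$. The standard intertwining operators on $\Ind_P^G(\tau\otimes\chi\circ\xi)$ satisfy
\[ J_{P|\bar P}\circ J_{\bar P|P}=\mu(\tau,\chi)^{-1}. \]
Here $\mu(\tau,\cdot)$ is a meromorphic function on $X_v$ which is not identically zero on any component; see \cite[\S\S 1--2]{Ar1} and \cite[\S IV.3]{Wa}. We write $f\doteq g$ if $f/g$ is a nonzero constant on each component.

Suppose that $\tau$ is a subquotient of $\Ind_Q^M\sigma$, where $Q$ has Levi factor $L$ and $\sigma$ is irreducible. Let $\mathcal R(L)$ be the set of reduced roots in $N$ of the split center $A_L$ of $L$. Each $\beta\in\mathcal R(L)$ determines a Levi subgroup $L_\beta$ of $G$ in which $L$ is maximal. The intertwining operators factor into rank one operators indexed by $\mathcal R(L)$. Hence their composite is a scalar on the whole of $\Ind_P^G((\Ind_Q^M\sigma)\otimes\chi\circ\xi)$, this scalar is $\mu(\tau,\chi)^{-1}$, and
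\begin{equation}\label{E:mult}
\mu(\tau,\chi)\doteq\prod_{\beta\in\mathcal R(L)}\mu_\beta(\sigma,\chi),
\end{equation}
where $\mu_\beta(\sigma,\chi)$ is the Plancherel measure of $\sigma\otimes\chi\circ\xi$ relative to $L_\beta$.

\subsection{\bf Archimedean case}
At an archimedean place the converse problem is easily solved.

\begin{lemma}\label{L:arch}
If $v$ is archimedean and $\mu(\tau,\cdot)\doteq\mu(\tau',\cdot)$, then $\tau$ and $\tau'$ have the same infinitesimal character.
\end{lemma}
\begin{proof}
For a representation $V$ of the Weil group of $F_v$, put
\[ m(s,V)=\frac{L(1+s,V)\,L(1-s,V^\vee)}{L(s,V)\,L(-s,V^\vee)}. \]
Let $\phi$ be the L-parameter of $\tau$. Langlands' normalization of intertwining operators is valid for real groups \cite[\S 3]{Ar1}, so that
\[ \mu(\tau,\chi|\cdot|^s)\doteq m(s,(r\circ\phi)\otimes\chi)\cdot m(2s,\chi^2)^\epsilon. \]
The last factor is independent of $\tau$. If $V$ is the character $z^a\bar z^b$ of $\C^\times$, or its induction to $W_\R$, then $m(s,V)\doteq(s+a)(s+b)$. If $V$ is $|\cdot|^a$ or ${\rm sgn}\cdot|\cdot|^a$, then $m(s,V)\doteq(s+a)\tan(\pi(s+a)/2)^{\pm1}$.

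If $v$ is real and $\tau$ has infinitesimal character $\lambda$, it follows that $m(s,r\circ\phi)$ is the product of $\det(s+r(\lambda))$ and a function of period $2$. A periodic rational function is constant, so $\tau$ and $\tau'$ give the same determinant.

If $v$ is complex and $\tau$ has infinitesimal character $(\lambda_1,\lambda_2)$, take $\chi=(z/\bar z)^k$. Then
\[ m(s,(r\circ\phi)\otimes\chi)\doteq\det(s+k+r(\lambda_1))\cdot\det(s-k+r(\lambda_2)), \]
and a large $k$ separates the zeros of the two factors. In both cases we conclude by Lemma \ref{L:r}(i).
\end{proof}

\subsection{\bf Supercuspidal support}
Now let $v$ be finite, with uniformizer $\varpi$, and let $T$ be a split maximal torus of $M$. Let $(L,\sigma)$ be the supercuspidal support of $\tau$, with $L$ a standard Levi subgroup of $M$. We restrict to unramified $\chi$ and use the coordinate $z=\chi(\varpi)$, writing $\sigma_z$, $\mu(\tau,z)$ and $\mu_\beta(z)$ accordingly.

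For $\beta\in\mathcal R(L)$, the simple roots of $L_\beta$ are those of $L$ together with one root $\alpha$ of $N$. We set:
\vskip 5pt
\begin{itemize}
\item $\deg\beta=\deg\alpha$;
\item $\Sigma_\beta$ is the irreducible component of the root system of $L_\beta$ containing $\alpha$;
\item $h_\beta$ is the Coxeter number of $\Sigma_\beta$;
\item $\Sigma_\beta^L$ is the set of roots of $L$ which lie in $\Sigma_\beta$;
\item $d_\beta$ is the number of roots of degree $1$ in $\Sigma_\beta$, so that $\sum_\beta d_\beta=d$.
\end{itemize}
\vskip 5pt
A root system (possibly empty) or Levi subgroup is said to be of type $A$ if all of its components are. Put
\[ u_a(t)=\frac{(1-t)(1-t^{-1})}{(1-q^{-a}t)(1-q^{-a}t^{-1})}. \]
We shall use the following known facts.
\vskip 5pt
\begin{itemize}
\item[(A)] (Silberger \cite[Thm.~1.6]{Si2}; see also \cite[\S 1]{He}.) If $\mu_\beta$ is not constant, it is a constant multiple of $u_a(X)$ or $u_a(X)u_b(-X)$, where $a,b>0$ and $X$ is a nonconstant monomial in $z$. Its divisor is therefore a sum of {\em blocks}
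\[ 2[z_0]-[z_0q^a]-[z_0q^{-a}], \qquad a>0, \]
with distinct centers $z_0$. We call $a$ the {\em height} of the block.
\vskip 5pt
\item[(B)] (Harish-Chandra \cite[\S 5.4.2]{Si1}.) If $\mu_\beta(z_0)=0$, then $N_{L_\beta}(L)/L$ has a nontrivial element $w$, and $w\sigma_{z_0}\cong\sigma_{z_0}$.
\vskip 5pt
\item[(C)] (Shahidi \cite[Thm.~8.1]{Sh2}.) If $\deg\beta=1$ and $\Sigma^L_\beta$ is of type $A$, then every block of $\mu_\beta$ has height $1/2$ or $1$.
\end{itemize}
\vskip 5pt
Shahidi's theorem concerns generic supercuspidal representations twisted by powers of the fundamental weight of $\alpha$. To apply it, replace $L_\beta$ by its simple factor with root system $\Sigma_\beta$, and $\sigma$ by an irreducible constituent of its restriction. This leaves $\mu_\beta$ unchanged. The constituent is generic, being supercuspidal on a split group of type $A$, and $\xi$ restricts to the fundamental weight of $\alpha$.

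If $\deg\beta=2$, then $\Sigma_\beta=\{\pm\theta\}$ and $\sigma\circ\theta^\vee=1$. The formula for $\SL_2$ gives $\mu_\beta\doteq u_1(z^2)$, which has two blocks of height $1/2$, centered at $\pm1$. In the same way, if $L=T$, then
\begin{equation}\label{E:ps}
\mu(\tau,z)\doteq u_1(z^2)^\epsilon\cdot\prod_\gamma u_1\bigl(\sigma(\gamma^\vee(\varpi))\,z\bigr),
\end{equation}
where $\gamma$ runs over the roots of degree $1$ for which $\sigma\circ\gamma^\vee$ is unramified. For $\tau$ Iwahori-spherical with parameter $c$, all $d$ roots occur, and the numbers $\sigma(\gamma^\vee(\varpi))$ are the eigenvalues of $r(c)$.

\begin{lemma}\label{L:count}
Let $\deg\beta=1$. The centers of the blocks of $\mu_\beta$ differ by roots of unity. If $\Sigma_\beta$ has no root of degree $2$, there are at most $2d_\beta/h_\beta$ blocks. Otherwise there are at most $4$ blocks, $d_\beta=2h_\beta-4$, and $\theta^\vee$ is the fundamental coweight of $\Sigma_\beta$ attached to $\alpha$.
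\end{lemma}
\begin{proof}
Identify roots and coroots by the invariant form with $(\gamma,\gamma)=2$. Let $y$ be the fundamental coweight of $\Sigma_\beta$ attached to $\alpha$, so that $(\gamma,y)=\deg\gamma$ for $\gamma\in\Sigma_\beta$. Both $\langle\xi,y\rangle$ and $(y,y)$ are equal to the coefficient of $\alpha^\vee$ in $y$.

The simple roots of $L_\beta$ are part of a basis of $X^*(T)$, which is the root lattice of $E_8$. So there is a cocharacter $\tilde y$ of $A_L$ with $\langle\alpha,\tilde y\rangle=1$. Let $z_0$ be a zero of $\mu_\beta$, and take $w$ as in (B). Then $wy=-y$, while $w$ fixes $\tilde y-y$ because this vector is orthogonal to all roots of $L_\beta$. Thus $2y=\tilde y-w\tilde y$ is a cocharacter of $A_L$. The central character of $\sigma_{z_0}$ is $w$-invariant, and so is trivial on $(2y)(\varpi)$. This determines $z_0^{2(y,y)}$. Hence there are at most $2(y,y)$ centers, and they differ by roots of unity.

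It remains to use the identity
\[ \sum_{\gamma\in\Sigma_\beta,\ \gamma>0}(\gamma,y)^2=h_\beta\cdot(y,y). \]
If there is no root of degree $2$, the left side is $d_\beta$. Otherwise $\theta\in\Sigma_\beta$, so $y=\theta^\vee$ and $(y,y)=2$, and the left side is $d_\beta+4$.
\end{proof}

Zeros and poles of different factors in (\ref{E:mult}) may cancel. We get around this by integrating the divisor twice.

\begin{definition}
The {\em tent} of a block with center $z_0$ and height $a$ is the function on $\C^\times$ which vanishes off the ray $z_0\R_{>0}$ and takes the value $\max(0,a-|x|)$ at $z_0q^x$. Its {\em area} is $a^2$. The {\em profile} $\Phi_\tau$ is the sum of the tents of all blocks of all the $\mu_\beta$.
\end{definition}

On each ray, $\Phi_\tau$ is a compactly supported function of $x=\log_q|z|$, whose second derivative is minus the divisor of $\mu(\tau,z)$. So $\Phi_\tau$ depends only on that divisor. The same holds for the total area of the tents, since it is the sum over all rays of $\int\Phi_\tau\,dx$. Every individual tent is bounded above by $\Phi_\tau$.

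\begin{lemma}\label{L:area}
Suppose that $L\ne T$. If $L$ is of type $A$, or if all tents have height $<2$, then the total area of $\Phi_\tau$ is strictly less than $d+\epsilon/2$.
\end{lemma}
\begin{proof}
Let $A_\beta$ be the total area of the tents of $\mu_\beta$. A root $\beta$ of degree $2$, if there is one, contributes $1/2$. Let $\deg\beta=1$. If $d_\beta=1$, then $\Sigma_\beta=A_1$, and $A_\beta\le1$ by (C) and Lemma \ref{L:count}. We claim that $A_\beta<d_\beta$ if $d_\beta>1$.

Suppose first that $\Sigma_\beta^L$ is of type $A$, so that the heights are at most $1$. If $\Sigma_\beta$ has no root of degree $2$, then $A_\beta\le2d_\beta/h_\beta<d_\beta$, since $h_\beta\ge3$. Otherwise the highest coroot of $\Sigma_\beta$ is a fundamental coweight, so $\Sigma_\beta$ is not of type $A$. Then $h_\beta\ge6$ and $A_\beta\le4<8\le d_\beta$.

Suppose next that $\Sigma_\beta^L$ is not of type $A$. Then the heights are $<2$ by hypothesis, and $\Sigma_\beta$ is of type $D$ or $E$ and of rank at least $5$, so that $h_\beta\ge8$. If $\Sigma_\beta$ has no root of degree $2$, then $A_\beta<4\cdot2d_\beta/h_\beta\le d_\beta$. Otherwise $\Sigma_\beta\neq D_5$, because the roots of $D_5$ orthogonal to its highest root form $A_1\times A_3$. Then $h_\beta\ge10$ and $A_\beta<16\le d_\beta$. This proves the claim.

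Finally, some $d_\beta$ exceeds $1$. Indeed, as $r$ is faithful, the reflection in a root of $L$ moves some root of degree $1$, and it does not change the restriction of that root to $A_L$. Summing over $\beta$ gives the lemma.
\end{proof}

\subsection{\bf The main theorem}
We can now state what a near equivalence class knows about its local components.

\begin{thm}\label{T:main}
Let $\pi$ and $\pi'$ be nearly equivalent irreducible automorphic representations of $H(\A)$.
\vskip 5pt

\noindent (i) At every archimedean place $v$, $\pi_v$ and $\pi'_v$ have the same infinitesimal character.
\vskip 5pt

\noindent (ii) Let $v$ be a finite place at which $\pi_v$ is Iwahori-spherical, with parameter $c$. Assume at least one of the following:
\begin{itemize}
\item[(a)] the supercuspidal support of $\pi'_v$ lies on a Levi subgroup of type $A$ (for example, $\pi'_v$ is Iwahori-spherical);
\item[(b)] $q^{-1}<|t|<q$ for every eigenvalue $t$ of $r(c)$;
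\item[(c)] $c=q^\rho$.
\end{itemize}
Then $\pi'_v$ is Iwahori-spherical, and its parameter $c'$ has $r(c')$ conjugate to $r(c)$. In particular, $c$ and $c'$ have conjugate hyperbolic parts, and they are conjugate if $c$ is in general position.
\vskip 5pt

\noindent (iii) If $\pi_v$ is unramified and tempered at a finite place $v$, then so is $\pi'_v$, and the two have the same standard L-factor.
\vskip 5pt

\noindent (iv) If $\pi_v\cong\St\otimes\eta$ for a character $\eta$ of $H(F_v)$, then $\pi'_v$ is a subquotient of $I(q^\rho)\otimes\eta$. If moreover $\pi$ and $\pi'$ occur in the discrete spectrum, then $\pi'_v\cong\pi_v$.
\end{thm}
\vskip 5pt

\noindent{\bf Remarks:}
\vskip 5pt
\noindent (i) If $\pi$ is cuspidal and globally generic, then (b) holds at every place where $\pi_v$ is unramified, by Shahidi's bound \cite[\S 5]{Sh1}. Nothing is then required of $\pi'$.
\vskip 5pt
\noindent (ii) One does not expect (ii) to hold with no hypothesis at all. In Lusztig's classification \cite{Lu}, representations supported on the cuspidal unipotent representation of $D_4$ share L-packets with Iwahori-spherical ones.
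\vskip 5pt
\noindent (iii) The representation $r$ does not separate all semisimple classes. For example, $E_6$ has elements of order $3$ with centralizers $A_2^3$ and $D_4T_2$ which both have three eigenvalues of multiplicity $9$ in $r$. This is why general position appears in the statement.
\vskip 5pt

\subsection{\bf Proof of the global step}
The only global input is the following comparison.

\begin{prop}\label{P:global}
If $\pi$ and $\pi'$ are nearly equivalent, then $\mu(\pi_v,\cdot)\doteq\mu(\pi'_v,\cdot)$ at every place $v$.
\end{prop}
\begin{proof}
By \cite{La}, $\pi$ is a subquotient of $\Ind_Q^M\sigma$ for a cuspidal, not necessarily unitary, representation $\sigma$; we allow $Q=M$. Let $\chi$ be a unitary Hecke character. Consider the global intertwining operators in both directions between the parabolic subgroups $QN$ and $Q\bar N$ of $G$, for the cuspidal datum $\sigma\otimes(\chi|\cdot|^s)\circ\xi$. They are integrals over $\bar N(\A)$ and $N(\A)$, convergent for ${\rm Re}(s)\gg0$ and ${\rm Re}(s)\ll0$ respectively. Each is a product of rank one operators whose parameters are nonconstant affine functions of $s$. So they are meromorphic in $s$, and their composite is the identity \cite[\S IV.1]{MW}.

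Let $S$ be a sufficiently large finite set of places. On the spherical vector outside $S$, the two operators act by Euler products $c^S_+(s)$ and $c^S_-(s)$. By the Gindikin--Karpelevich formula, these depend only on $\chi$ and on the Satake parameters of $\pi_v$ for $v\notin S$. They continue meromorphically because the global and local operators do, and we obtain
\[ \prod_{v\in S}\mu(\pi_v,\chi_v|\cdot|_v^s)=c_+^S(s)\cdot c_-^S(s). \]
The same identity holds for $\pi'$, with the same right side. Let $S_0$ be a finite set outside of which $\pi_v\cong\pi'_v$, and put $R_v=\mu(\pi_v,\cdot)/\mu(\pi'_v,\cdot)$. Then $R_v=1$ for $v\notin S_0$, and so
\begin{equation}\label{E:prod}
\prod_{v\in S_0}R_v(\chi_v|\cdot|_v^s)=1
\end{equation}
for all $\chi$, however ramified.

Fix a connected component $X$ of $\prod_{v\in S_0}X_v$. On it, write $R_v=f_v/g_v$ with $f_v$ and $g_v$ holomorphic. By (\ref{E:prod}), the function $\prod f_v-\prod g_v$ vanishes at every point of $X$ which comes from a unitary Hecke character. The map $\prod_{v\in S_0}F_v^\times\to\A^\times/F^\times$ is injective, so by Pontryagin duality these points are dense among the unitary characters in $X$. A holomorphic function on $X$ which vanishes on the unitary characters is zero. Hence $\prod R_v=1$ on $X$. As the factors depend on independent variables, each of them is constant on $X$.
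\end{proof}

Together with Lemma \ref{L:arch}, this proves Theorem \ref{T:main}(i).

\subsection{\bf Proof of the local step}
Part (ii) of the theorem follows from Proposition \ref{P:global}, Lemma \ref{L:r} and the local converse theorem below.

\begin{prop}\label{P:local}
Let $\tau_0$ and $\tau$ be irreducible representations of $H(F_v)$, for $v$ finite, with $\mu(\tau,z)\doteq\mu(\tau_0,z)$. Suppose that $\tau_0$ is Iwahori-spherical with parameter $c$, and that one of (a), (b), (c) holds with $\tau$ in place of $\pi'_v$. Then $\tau$ is Iwahori-spherical, and its parameter $c'$ has $r(c')$ conjugate to $r(c)$.
\end{prop}
\begin{proof}
The two representations have the same profile $\Phi$. By (\ref{E:ps}) for $\tau_0$, its total area is $d+\epsilon/2$. Let $(L,\sigma)$ be the supercuspidal support of $\tau$; all tents below are those of $\tau$. We first show that $L=T$.
\vskip 5pt

\noindent\underline{Case (a)}: This is immediate from Lemma \ref{L:area}.
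\vskip 5pt

\noindent\underline{Case (b)}: By (\ref{E:ps}), on each ray $\Phi$ is supported in a compact subset of $|x|<2$. So every tent has height $<2$, and Lemma \ref{L:area} applies again.
\vskip 5pt

\noindent\underline{Case (c)}: By Case (a), we need only exclude the possibility that $L$ is not of type $A$. Such an $L$ contains the standard Levi subgroup of type $D_4$, under which $r$ decomposes as
\[ 27=8_v+8_s+8_c+3\cdot 1,\qquad 56=2\,(8_v+8_s+8_c)+8\cdot1. \]
So $\mathcal R(L)$ has at most $6$, respectively $14$, elements of degree $1$. By Lemma \ref{L:count}, each of them contributes at most one tent to the ray $\R_{>0}$. From now on we work on this ray.

Under the principal $\SL_2$, the representation $r$ has summands of dimensions $17,9,1$, respectively $28,18,10$. Thus (\ref{E:ps}) gives
\[ \Phi(x)=\sum_{i=1}^3\min\bigl(1,\max(0,m_i-|x|)\bigr)+\epsilon\cdot\max(0,\tfrac12-|x|), \]
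where $(m_1,m_2,m_3)$ is $(9,5,1)$, respectively $(\frac{29}2,\frac{19}2,\frac{11}2)$. The area on this ray is $d+\epsilon/4$. For $j=1,2$ one has $\Phi(x)\le j+\max(0,m_{j+1}-|x|)$. Evaluating this at the center of a tent, we see that
\begin{equation}\label{E:reach}
\text{a tent of height $>j$ is supported in $|x|\le m_{j+1}+j$.}
\end{equation}

Let $n=6$. The area of $\Phi$ over $x>6$ is $5/2$. By (\ref{E:reach}), only tents of height $\le1$ are nonzero there, so at least three such tents meet this region. Three others meet $x<-6$. That accounts for all the tents, and their total area is at most $6<27$, a contradiction.

Let $n=7$. The area of $\Phi$ over $x>21/2$ is $7/2$. So we can choose four tents of height $\le 1$ meeting this region, and four others meeting $x<-21/2$. The area of $\Phi$ over $x>15/2$ is $8$, and the chosen tents contribute at most $4$ to it. Hence a further tent meets $x>15/2$, and it has height $\le2$ by (\ref{E:reach}). Likewise another tent of height $\le 2$ meets $x<-15/2$.

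These ten tents come from roots of degree $1$, so at most four more tents of degree $1$ remain. They have height at most $\max\Phi=7/2$. A tent of height $>3$ is centered in $|x|<1/2$ and exceeds $5/2$ at $x=0$, so there is at most one of these. Allowing also for a tent of area $1/4$ from a root of degree $2$, the total area is at most
\[ 8\cdot1+2\cdot4+3\cdot9+\tfrac{49}4+\tfrac14=55\tfrac12<56\tfrac14, \]
which is again a contradiction.
\vskip 5pt

Thus $L=T$ in all three cases. Comparing areas in (\ref{E:ps}), we find that $\sigma\circ\gamma^\vee$ is unramified for all $d$ roots $\gamma$ of degree $1$. Since $r$ is faithful, their coroots generate the cocharacter lattice of $T/Z(M)$. So $\sigma$ is unramified, and $\tau$ is Iwahori-spherical, say with parameter $c'$. Finally, $2[1]-[q]-[q^{-1}]$ is not a zero divisor in the group ring $\Z[\C^\times]$. Hence the divisor of (\ref{E:ps}) determines the eigenvalues of $r(c')$, and they are those of $r(c)$.
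\end{proof}

It remains to deduce (iii) and (iv). In the situation of (iii), condition (b) holds, and (ii) shows that $c'$ has trivial hyperbolic part. The unitary unramified principal series of a split adjoint group are irreducible \cite{Ke}. So $\pi'_v=I(c')$ is unramified and tempered.

For (iv), note that $M$ has simply connected derived group. Hence $\eta$, as a character of $M(F_v)$, is the product of some $\chi_\eta\circ\xi$ and a character of $G(F_v)$. It follows that $\mu(\tau\otimes\eta,\chi)=\mu(\tau,\chi\chi_\eta)$ for all $\tau$. We may therefore apply Proposition \ref{P:local} to $\tau_0=\St$ and $\tau=\pi'_v\otimes\eta^{-1}$. The eigenvalues of $r(c')$ are then positive, so $c'$ is hyperbolic, and it is conjugate to $q^\rho$ by Lemma \ref{L:r}(ii).

Suppose now that $\pi$ and $\pi'$ are discrete. Then $\tau$ is unitary, as $\eta$ has finite order. The only unitary constituents of $I(q^\rho)$ are $\St$ and the trivial representation \cite{Ca}. By strong approximation, a discrete automorphic representation with a one-dimensional component at a finite place is itself one-dimensional. So if $\tau$ were trivial, then $\pi'$ would be one-dimensional, and by near equivalence so would $\pi$. This is absurd, and Theorem \ref{T:main} is proved.
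\vskip 10pt

\section{\bf CAP Representations}
Because $\pi'$ is allowed to be any automorphic representation in Theorem \ref{T:main}, we can take it to be a constituent of an Eisenstein series. This yields:

\begin{thm}\label{T:CAP}
Let $\pi$ be a cuspidal representation of $H(\A)$ with $\pi_v\cong\St\otimes\eta$ at some finite place $v$. Then $\pi$ is not nearly equivalent to a constituent of $\Ind_Q^H\sigma$ for any proper parabolic $F$-subgroup $Q$ and any cuspidal representation $\sigma$ of its Levi factor, unitary or not.
\end{thm}

We need a standard consequence of the boundedness of unitary matrix coefficients, and include a proof.

\begin{lemma}\label{L:unitary}
Let $L$ be a split reductive $p$-adic group, and let $\rho_L$ be half the sum of its positive roots. Let $\nu$ be a real linear combination of roots such that $\langle\nu,\alpha^\vee\rangle$ is a positive integer for each simple root $\alpha$. If the unramified principal series with exponent $\nu$ has a unitary constituent $\tau$, then $\nu=\rho_L$.
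\end{lemma}
\begin{proof}
Let $x$ be the sum of the fundamental weights of those simple $\alpha$ with $\langle\nu,\alpha^\vee\rangle>1$. Every root $\gamma$ with $\langle\nu,\gamma^\vee\rangle=\pm1$ is orthogonal to $x$.

Let $w\nu$ be an exponent of the normalized Jacquet module of $\tau$, and suppose that $\langle wx,\alpha^\vee\rangle>0$ for a simple root $\alpha$. Then $\langle w\nu,\alpha^\vee\rangle\notin\{0,\pm1\}$. The corresponding rank one principal series is irreducible, so $s_\alpha w\nu$ is also an exponent. Repeating this, we may assume that $wx$ is antidominant.

As the matrix coefficients of $\tau$ are bounded, $(w\nu+\rho_L,y)\ge0$ for all dominant $y$. Taking $y=-wx$ gives $(\rho_L-\nu,x)\ge0$. But $\nu-\rho_L-x$ is dominant, so $(\nu-\rho_L,x)\ge(x,x)$. Hence $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:CAP}]
Suppose that $\pi$ is nearly equivalent to a constituent $\pi'$ of $\Ind_Q^H\sigma$. By \cite{La}, $\pi'$ is automorphic. Let $L$ be the Levi factor of $Q$, and write $\sigma$ as the twist of a unitary $\sigma_0$ by $\lambda\in X^*(L)\otimes\R$. As $H$ is an inner form of a split group, the connected center $A_L$ of $L$ is split over $F$.

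By Theorem \ref{T:main}(iv), $\pi'_v\otimes\eta^{-1}$ is a subquotient of $I(q^\rho)$. So, for a suitable ordering of the roots of $H$, the representation $\sigma_v\otimes\eta^{-1}$ is a constituent of the unramified principal series of $L(F_v)$ with exponent $\rho$. The unitary representation $\sigma_{0,v}\otimes\eta^{-1}$ is then a constituent of the one with exponent $\rho-\lambda$. Its central character is unitary, so $\rho-\lambda$ lies in the span of the roots of $L$. Lemma \ref{L:unitary} gives $\rho-\lambda=\rho_L$. The simple roots of $L$ therefore have height one, which means that $L$ is standard for our ordering. Since $L\ne H$, there is a nonzero dominant cocharacter $y$ of $A_L$, and
\[ \langle\lambda,y\rangle=\langle\rho,y\rangle=\frac12\sum_\gamma\max(0,\langle\gamma,y\rangle), \]
the sum being over all roots of $H$. The two outer terms do not depend on $v$ or on the ordering.

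Now let $u$ be a finite place at which $\sigma_u$ and $\pi_u\cong\pi'_u$ are unramified. The real part of the Satake parameter of $\pi_u$ is $\lambda+\nu_u$, with $\nu_u$ in the span of the roots of $L$. By the last display, $\langle\lambda+\nu_u,y\rangle$ is the maximum of $\langle\cdot,y\rangle$ on the convex hull of $W\rho$. So $\lambda+\nu_u$ is not an interior point of this convex hull.

On the other hand, $\pi_u$ is unitary, and it is infinite-dimensional by strong approximation. By Howe's theorem its matrix coefficients vanish at infinity, which forces the real part of its Langlands parameter into the interior of the convex hull of $W\rho$ \cite[Ch.~XI, \S 3]{BW}. This contradiction proves the theorem.
\end{proof}

\end{document}
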